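\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fg}{\mathbf{g}}

\begin{document}
\title[Compactly supported frames: a short proof]{A short proof of the
existence of compactly supported frames on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semidirect product $G=N\rtimes H$ of Lie groups, with $H$
connected, and the representation $\pi$ on $L^{2}(H)$ induced from a unitary
character of $N$. For $N$ exponential, and under an immersion hypothesis on
the character, Oussa proved that the $\pi$-orbit of every nonzero continuous
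function supported near the identity contains a frame. We give a proof of
about one page. It uses $\dim H$ of the multipliers by which $N$ acts as local
coordinates with values in a torus, so that frame coefficients are Fourier
coefficients, and it reads both frame bounds off one maximal packing. No
exponential coordinates on $H$, Jacobian formulas or auxiliary tilings occur,
and $N$ may be arbitrary. We also give a short proof of Oussa's companion
theorem on Parseval frames, which extends it from exponential groups $H$ to
all connected solvable ones, with $C^{\infty}$ windows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}

A countable family $\{\ff_{i}:i\in I\}$ in a Hilbert space is a \emph{frame}
with bounds $0<A\leq B<\infty$ if every vector $\fg$ satisfies
\[
A\|\fg\|^{2}\leq\sum_{i\in I}|\langle\fg,\ff_{i}\rangle|^{2}\leq B\|\fg\|^{2}.
\]
It is a \emph{Parseval frame} if one can take $A=B=1$. The most familiar
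frames, Gabor systems and wavelets, are sampled from orbits of the Heisenberg
group and of the $ax+b$ group. In both cases the representation is induced
from a character of a normal subgroup. That subgroup acts by multiplications,
and a complementary subgroup acts by translations. Daubechies, Grossmann and
Meyer \cite{DGM} observed that, for a window of small support, Fourier series
then turn the frame operator into a multiplication operator.

Oussa carried this idea to a class of completely solvable groups in
\cite{O18}, and then, in \cite{O19}, to semidirect products whose translation
part is any connected Lie group. The main theorem of \cite{O19} is our
subject. It concerns a \emph{prescribed} compactly supported window, and a
representation that may be reducible and need not be square-integrable. Other
discretization results have a different scope. Coorbit theory \cite{FeGr}
starts from an integrable representation. The orthonormal bases of
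\cite{GR,O24} are built on nilpotent groups. Freeman and Speegle \cite{FS}
sample any bounded continuous frame, by means of the solution of the
Kadison--Singer problem. The recent near-Parseval frames of \cite{O26} cover
large classes of irreducible representations, but the window is an output of
the construction and is not asserted to have compact support. We use none of
these results.

The only earlier proof of the main theorem that we know is the original one.
We keep its plan, which goes back to \cite{DGM}: expand locally in Fourier
series, then translate. Most of the apparatus used in \cite{O19} to carry out
this plan can, however, be removed.

\begin{itemize}
\item The logarithmic chart, the projection, the box enclosing the projected
orbit and the lattice dual to that box are replaced by one map
$\theta:H\rightarrow\T^{r}$, where $r=\dim H$. The frequencies are always
indexed by $\Z^{r}$.

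\item The density of Haar measure is not computed. This removes the formula
for the differential of the exponential map and the study of its eigenvalues.

\item The covering step, which in \cite{O19} compares separated and dense sets
for several nested neighborhoods, becomes a count for one packing by one
neighborhood.

\item For Parseval frames, normalizing a bump function takes the place of
splines and of the global coordinates on simply connected solvable groups.
\end{itemize}

\subsection{Assumptions}\label{assump}

Throughout, $G=NH$ is a Lie group, $N$ is a closed normal subgroup, and $H$ is
a closed connected subgroup of dimension $r$ with $N\cap H=\{e\}$. We write
$\mathfrak{n}$ and $\mathfrak{h}$ for their Lie algebras and $\mu$ for a left
Haar measure on $H$. Let $\chi$ be a unitary character of $N$, so that
$\chi(\exp X)=e^{2\pi i\langle\lambda,X\rangle}$ for some
$\lambda\in\mathfrak{n}^{\ast}$, and put
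\[
\beta:H\rightarrow\mathfrak{n}^{\ast},\qquad
\beta(h)=Ad(h^{-1})^{\ast}\lambda.
\]
The representation $\pi=\mathrm{ind}_{N}^{G}(\chi)$ acts on $L^{2}(H,\mu)$,
and for $X\in\mathfrak{n}$ and $\ell\in H$ it is given by
\begin{equation}\label{action}
[\pi(\exp X)\ff](h)=e^{2\pi i\langle\beta(h),X\rangle}\ff(h),\qquad
[\pi(\ell)\ff](h)=\ff(\ell^{-1}h).
\end{equation}
This contains the setting of \cite{O19}, where $N$ is also required to be
exponential solvable. The condition $N\cap H=\{e\}$ is implicit there, since a
nontrivial translation is never a multiplication operator.

\subsection{Main theorems}

\begin{theorem}\label{main}
Suppose that $\beta$ is an immersion at $e$. Then $e$ has a relatively compact
open neighborhood $\mathcal{O}$ in $H$ with the following property. For every
nonzero continuous function $\ff$ vanishing outside $\mathcal{O}$, there is a
countable set $\Gamma\subset G$ for which
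$\{\pi(\gamma)\ff:\gamma\in\Gamma\}$ is a frame for $L^{2}(H,\mu)$. In
particular, the window $\ff$ may be taken in $C_{c}^{\infty}(H)$.
\end{theorem}

\begin{theorem}\label{parseval}
Suppose that $\beta$ is an immersion at $e$ and that $H$ is solvable. For every
open neighborhood $U$ of $e$ in $H$, there are $\ff\in C_{c}^{\infty}(U)$ and
a countable set $\Gamma\subset G$ for which
$\{\pi(\gamma)\ff:\gamma\in\Gamma\}$ is a Parseval frame for $L^{2}(H,\mu)$.
\end{theorem}

\begin{remark}
For exponential $N$, Theorem \ref{main} is \cite[Theorem 1]{O19}, with the
tacit condition $\ff\neq0$ written out. Theorem \ref{parseval} contains
\cite[Theorem 2]{O19}, in which $N$ and $H$ are both exponential.
\end{remark}

Both theorems come from one identity, Lemma \ref{identity}, which expresses
the frame sum through the translates of a single nonnegative function. For
Theorem \ref{main} the sum of these translates must lie between two positive
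constants, and for Theorem \ref{parseval} it must equal $1$. Section
\ref{proofs} contains the proofs, and Section \ref{examples} works out two
examples.

\section{Intermediate results and proofs of the main theorems}\label{proofs}

\subsection{Preliminaries}

We use the following conventions.

\begin{itemize}
\item $\T$ is the unit circle, and $\T^{r}$ carries its Haar probability
measure. For $z\in\T^{r}$ and $k\in\Z^{r}$, we write
$z^{k}=z_{1}^{k_{1}}\cdots z_{r}^{k_{r}}$.

\item A function with compact support in an open subset of $H$ is extended to
$H$ by zero.
\end{itemize}

Since $d\beta_{e}:\mathfrak{h}\rightarrow\mathfrak{n}^{\ast}$ is injective,
its transpose $\mathfrak{n}\rightarrow\mathfrak{h}^{\ast}$ is onto. Hence there
are $X_{1},\dots,X_{r}\in\mathfrak{n}$ for which the functions
$\langle\beta(\cdot),X_{j}\rangle$ have independent differentials at $e$. By
the inverse function theorem,
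\[
\theta(h)=\left(e^{2\pi i\langle\beta(h),X_{1}\rangle},\dots,
e^{2\pi i\langle\beta(h),X_{r}\rangle}\right)
\]
maps an open neighborhood $\Omega$ of $e$ diffeomorphically onto an open
subset of $\T^{r}$. Let $\nu$ be the measure on $\Omega$ that corresponds
under $\theta$ to the measure of $\T^{r}$. Both $\mu$ and $\nu$ are given by
smooth nowhere vanishing volume forms, so $d\mu=w\,d\nu$ on $\Omega$ for a
smooth function $w>0$.

For $k\in\Z^{r}$, put $x_{k}=\exp(k_{1}X_{1}+\dots+k_{r}X_{r})\in N$. By
\eqref{action}, the operator $\pi(x_{k})$ is multiplication by $\theta^{k}$.

\begin{lemma}\label{identity}
Let $\ff\in C_{c}(\Omega)$ and $u=|\ff|^{2}w\in C_{c}(\Omega)$. Let
$\Lambda\subset H$ be countable, and put
$\Gamma=\{\ell x_{k}:\ell\in\Lambda,\ k\in\Z^{r}\}$. Then, for all
$\fg\in L^{2}(H,\mu)$,
\begin{equation}\label{key}
\sum_{\gamma\in\Gamma}|\langle\fg,\pi(\gamma)\ff\rangle|^{2}
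=\int_{H}|\fg(h)|^{2}\sum_{\ell\in\Lambda}u(\ell^{-1}h)\,d\mu(h).
\end{equation}
\end{lemma}

\begin{proof}
Use $\theta$ to regard $\fg\overline{\ff}w$ as a function on $\T^{r}$ that
vanishes off $\theta(\Omega)$. Its squared $L^{2}$-norm is
$\int|\fg|^{2}u\,d\mu<\infty$, and its $k$-th Fourier coefficient is
$\int_{\Omega}\fg\,\overline{\theta^{k}\ff}\,w\,d\nu
=\langle\fg,\pi(x_{k})\ff\rangle$. Parseval's identity gives
\[
\sum_{k\in\Z^{r}}|\langle\fg,\pi(x_{k})\ff\rangle|^{2}
=\int_{H}|\fg|^{2}u\,d\mu.
\]
Apply this to $\pi(\ell)^{-1}\fg=\fg(\ell\,\cdot)$, use the left invariance of
$\mu$, and sum over $\ell\in\Lambda$. Each element of $\Gamma$ is counted
once, because $N\cap H=\{e\}$ and distinct monomials differ on the open set
$\theta(\Omega)$.
\end{proof}

The next statement appears in \cite{O19}, with a proof credited to H.~F\"{u}hr.
That proof and ours both use the classical device of a maximal packing; see
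also \cite{Fe,FuGr}.

\begin{lemma}\label{packing}
Let $u\in C_{c}(H)$ be nonnegative, with maximum $M=u(y_{0})>0$. There are a
countable set $\Lambda\subset H$ and an integer $m$ such that
\[
M/2\leq\sum_{\ell\in\Lambda}u(\ell^{-1}h)\leq mM\qquad\text{for all }h\in H.
\]
\end{lemma}

\begin{proof}
Choose an open neighborhood $V$ of $e$ such that $u\geq M/2$ on
$VV^{-1}y_{0}$, and cover the support of $u$ by sets $Vy_{1},\dots,Vy_{m}$. By
Zorn's lemma, there is a maximal set $\Lambda\subset H$ for which the sets
$\ell V$, $\ell\in\Lambda$, are pairwise disjoint. It is countable because $H$
is second countable.

Fix $h\in H$. By maximality, $hy_{0}^{-1}V$ meets some $\ell V$. Then
$\ell^{-1}h\in VV^{-1}y_{0}$, so one term of the sum is at least $M/2$. On the
other hand, $\ell^{-1}h\in Vy_{j}$ means that $hy_{j}^{-1}\in\ell V$, and for
each $j$ this holds for at most one $\ell$. So at most $m$ terms are nonzero.
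\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal{O}$ be any open neighborhood of $e$ whose closure is a compact
subset of $\Omega$. A nonzero continuous $\ff$ vanishing outside $\mathcal{O}$
belongs to $C_{c}(\Omega)$. Apply Lemma \ref{packing} to $u=|\ff|^{2}w$ and
insert the resulting set $\Lambda$ in \eqref{key}. It follows that
$\{\pi(\gamma)\ff:\gamma\in\Gamma\}$ is a frame with bounds $M/2$ and $mM$.
\qed

\subsection{Proof of Theorem \ref{parseval}}

We now need an exact form of Lemma \ref{packing}. Partitions of unity made of
translates of one function were constructed on nilpotent groups by Helffer and
Nourrigat \cite{HN}, and studied on locally compact groups by Leptin and
M\"{u}ller \cite{LM}; see the account in \cite{Fan}. Induction on the dimension
of a simply connected solvable group is used for tilings in \cite{FuGr}, and
for partitions of unity, in the exponential case, in \cite{O19}. In the variant
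below we pass to a quotient instead of a subgroup, so the group does not have
to split.

\begin{lemma}\label{partition}
Let $H$ be a connected solvable Lie group and $U$ an open neighborhood of $e$.
There are a real function $s\in C_{c}^{\infty}(U)$ and a countable set
$\Lambda\subset H$ such that $\sum_{\ell\in\Lambda}s(\ell^{-1}h)^{2}=1$ for all
$h\in H$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$. If $H=\{e\}$, take $s=1$ and $\Lambda=H$.
Otherwise, let $A$ be the closure of the last nontrivial term of the derived
series of $H$. This is a closed, connected, abelian, normal subgroup of positive
dimension. Let $q:H\rightarrow H/A$ be the quotient map.

Choose an open neighborhood $V$ of $e$ and a real function
$b\in C_{c}^{\infty}(U)$ with $b=1$ on $V^{2}$. Since $A$ is a product of lines
and circles, it has a discrete subgroup $D$ fine enough that $A\subset DV$. The
locally finite sum
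\[
S(h)=\sum_{d\in D}b(d^{-1}h)^{2}
\]
is smooth and left $D$-invariant. Moreover, $S\geq1$ on the open set
$q^{-1}(q(V))=AV\subset DV^{2}$.

Let $s'$ and $\Lambda'$ be given by the induction hypothesis for $H/A$ and
$q(V)$. Define
\[
s=\frac{(s'\circ q)\,b}{\sqrt{S}}\quad\text{on }AV,\qquad
s=0\quad\text{elsewhere}.
\]
The numerator has compact support in $U\cap AV$, so $s\in C_{c}^{\infty}(U)$.
Since $s'\circ q$, $S$ and $AV$ are left $D$-invariant, we have
$\sum_{d\in D}s(d^{-1}h)^{2}=s'(q(h))^{2}$ for all $h\in H$. Let $L\subset H$
consist of one preimage of each point of $\Lambda'$, and put $\Lambda=LD$. Each
element of $\Lambda$ is uniquely a product $yd$ with $y\in L$ and $d\in D$, and
\[
\sum_{y\in L}\sum_{d\in D}s(d^{-1}y^{-1}h)^{2}
=\sum_{y\in L}s'\left(q(y)^{-1}q(h)\right)^{2}=1.\qedhere
\]
\end{proof}

To prove Theorem \ref{parseval}, apply Lemma \ref{partition} to $U\cap\Omega$
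and put $\ff=s/\sqrt{w}$. Then $\ff\in C_{c}^{\infty}(U\cap\Omega)$ and
$u=s^{2}$, so the right side of \eqref{key} is $\|\fg\|^{2}$. \qed

\section{Examples}\label{examples}

The proofs do not require a formula for $w$, but in concrete cases one can
often read it off.

\begin{example}[The general linear group]
Let $H$ be the group of real $n\times n$ matrices of positive determinant,
acting by left multiplication on the additive group $N$ of all real $n\times n$
matrices, and let $\lambda$ be the trace. This is one of the matrix groups of
\cite[Section 3]{O19}. Take the matrix units for the $X_{j}$. The functions
$\langle\beta(h),X_{j}\rangle=\mathrm{Tr}(h^{-1}X_{j})$ are then the entries of
$\xi=h^{-1}$, and we may take
\[
\Omega=\{h\in H:\text{every entry of }h^{-1}-I\text{ lies in }(-1/2,1/2)\}.
\]
In the variable $\xi$, Haar measure is $(\det\xi)^{-n}d\xi$. Hence
$w(h)=(\det h)^{n}$, and every nonzero $\ff\in C_{c}(\Omega)$ generates a frame
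whose bounds are those of Lemma \ref{packing} for
$u(h)=|\ff(h)|^{2}(\det h)^{n}$.
\end{example}

\begin{example}[A group $H$ that is not exponential]
Let $H=\R/2\pi\Z$, with measure $dt$, act on $N=\R^{2}$ by rotations, and let
$\lambda=(1,0)$. Then $\beta(t)=(\cos t,\sin t)$. The choice $X_{1}=(0,1/2)$
gives
\[
\theta(t)=e^{\pi i\sin t},\qquad\Omega=(-\pi/2,\pi/2),\qquad w(t)=2/\cos t.
\]
Put $\ff(t)=\sqrt{(\cos t)/2}\,\cos(3t/2)$ for $|t|\leq\pi/3$, and $\ff=0$ on
the rest of the circle. Then $u(t)=\cos^{2}(3t/2)$ for $|t|\leq\pi/3$, and the
six translates of $u$ by multiples of $\pi/3$ add up to $1$. By Lemma
\ref{identity},
\[
\left\{e^{\pi ik\sin(t-j\pi/3)}\,\ff(t-j\pi/3):k\in\Z,\ j=0,\dots,5\right\}
\]
is a Parseval frame for $L^{2}(\R/2\pi\Z)$ with a continuous window.
\end{example}

\section{Concluding remarks}

Passing to the torus does not force the windows to have smaller supports than
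in \cite{O19}. The neighborhoods used there are mapped diffeomorphically onto
bounded open subsets of $\R^{r}$ by
$h\mapsto(\langle\beta(h),X_{j}\rangle)_{j=1}^{r}$, for suitable $X_{j}$. After
the $X_{j}$ are multiplied by a small positive constant, the image lies in an
open cube of side $1$. Any such neighborhood can therefore serve as $\Omega$,
and the proof of Theorem \ref{main} applies to every nonzero
$\ff\in C_{c}(\Omega)$.

Solvability enters only through Lemma \ref{partition}. Thus Theorem
\ref{parseval} holds for every connected $H$ that satisfies the conclusion of
that lemma. We do not know whether all connected Lie groups do.

\end{document}
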